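\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{parskip}
\usepackage[hidelinks]{hyperref}

\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\pa}{\partial}
\newcommand{\FL}{\mathcal F L^{0,1}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}

\title[A short proof of the LDP for the cubic NLS equation]{A short proof of the large deviations principle for the cubic NLS equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Large Deviations Principle (LDP) of Garrido, Grande, Kurianski and Staffilani for the weakly nonlinear cubic Schr\"odinger equation on the circle with Gaussian initial data. The proof rests on a Chernoff bound, one explicit time integral and Gronwall's inequality. It treats subcritical and critical times together, allows any summable Fourier profile, and uses neither a normal form nor the G\"artner--Ellis theorem. By iterating the same estimate, we also extend the LDP from times $O(\varepsilon^{-1})$ to times $o(\varepsilon^{-3/2})$.
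\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and background}

How likely is a small random wave field to produce a very tall wave? A basic model for this question is the nonlinear Schr\"odinger (NLS) equation on $\T=\R/2\pi\Z$,
\begin{equation}\label{eq:NLS}
\begin{cases}
i\pa_t u+\Delta u=\kappa\,|u|^2u,\\
u(0,x)=u_0(x),
\end{cases}
\end{equation}
with a small real coupling constant $\kappa$ and Gaussian initial data. Dematteis, Grafke and Vanden-Eijnden \cite{DGV} proposed studying such rogue waves by means of large deviations. For $\kappa=\varepsilon^2$ and exponentially decaying Fourier coefficients, Garrido, Grande, Kurianski and Staffilani \cite{GGKS} found the exponential rate of the probability of a wave of height $z_0\varepsilon^{-1/2}$, up to the critical time scale $\varepsilon^{-1}$.

Their proof compares $u$ with an explicit resonant approximation. The tails of the approximation are obtained from the G\"artner--Ellis theorem, after a combinatorial analysis of a cumulant-generating function. The error is controlled by a normal form, that is, an integration by parts in time in the equation for $u$, followed by an iterated bootstrap.

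Two later proofs follow the same scheme under weaker decay assumptions. Liang and Wang \cite{LW} allow summable coefficients. They work in the Wiener algebra and shorten the computation of the cumulant-generating function, while keeping the G\"artner--Ellis theorem and the normal form. Fan and Ye \cite{FY} allow the coefficients $\langle k\rangle^{-1/2-\theta}$ for every $\theta>0$. They replace the G\"artner--Ellis theorem by a union bound over a space-time grid, and combine the normal form with $X^{s,b}$ estimates and Gronwall's inequality. According to \cite[Remark 1.2]{FY}, all three arguments reach times $c\,\varepsilon^{-1}|\log\varepsilon|$ for small $c>0$, and the introduction of \cite{FY} raises the question of longer times.

Related results are known for the beating NLS equation \cite{Grande}, for gravity water waves \cite{BGMS}, and for the KdV equation over arbitrary polynomial time scales \cite{BG}. For spatially quasi-periodic data, Xu and Li \cite{XL} show that the Gaussian rate persists up to a small logarithmic multiple of the critical time, and can fail at a large one.

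The purpose of this paper is to give a proof of the theorem of \cite{GGKS} that is elementary throughout.

\subsection{Statement of results}

We take initial data
\begin{equation}\label{eq:data}
u_0(x)=\sum_{k\in\Z}c_k\eta_k e^{ikx},\qquad c_k\geq 0,\qquad 0<\sum_{k\in\Z}c_k<\infty,
\end{equation}
where the $\eta_k$ are independent standard complex Gaussians, with density $\pi^{-1}e^{-|\zeta|^2}$ on $\C$. This includes the two families $c_k=ae^{-b|k|}$ and $c_k=ae^{-b|k|^2}$, $a,b>0$, considered in \cite{GGKS}.

\begin{thm}[Large Deviations Principle]\label{thm:main}
Let $u$ solve \eqref{eq:NLS} with $\kappa=\pm\varepsilon^2$ and initial data \eqref{eq:data}. Fix $z_0>0$, and let $t=t(\varepsilon)$ satisfy $0\leq t\lesssim\varepsilon^{-1}$. Then
\begin{equation}\label{eq:LDP}
\lim_{\varepsilon\to0^+}\varepsilon\log\Pb\left(\sup_{x\in\T}|u(t,x)|>z_0\,\varepsilon^{-1/2}\right)=-\frac{z_0^2}{\sum_{k\in\Z}c_k^2}.
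\end{equation}
\end{thm}

\begin{rk}
Theorem \ref{thm:main} contains \cite[Theorem 1.1]{GGKS}. The extension to summable coefficients is due to \cite{LW}. We do not treat the non-summable coefficients of \cite{FY}.
\end{rk}

The same argument gives the version for other strengths of the nonlinearity stated in \cite[Theorem 1.6]{GGKS}.

\begin{thm}\label{thm:general}
Let $\kappa=\pm\varepsilon^\alpha$ with $\alpha>0$, and let $t\sim\varepsilon^{-\beta}$. If $\beta<\alpha-1$, or if $\beta=\alpha-1>0$, then \eqref{eq:LDP} holds for the data \eqref{eq:data} and every $z_0>0$.
\end{thm}

Our last result goes beyond the critical time by a power of $\varepsilon$. It appears to be new, and it answers the question of \cite{FY} for summable coefficients. We do not claim that the exponent is optimal.

\begin{thm}\label{thm:long}
Theorem \ref{thm:main} remains true for $0\leq t=o(\varepsilon^{-3/2})$.
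\end{thm}

\subsection{Ideas of the proof}

From \cite{GGKS} we keep the resonant approximation, here called $w$, and two observations about it: its value at a point is exactly Gaussian, and its height is at most $\sum_kc_k|\eta_k|$. The two long steps of that proof are replaced as follows.

First, we never integrate an oscillatory term that involves the unknown solution. In \cite{GGKS,LW,FY} the nonresonant part of the nonlinearity is evaluated on $u$. This forces an integration by parts, which produces boundary terms and quintic terms. We evaluate it on $w$ instead. Each Fourier coefficient of $w$ is a pure exponential in time, so the Duhamel integral can be computed exactly. What remains is the Lipschitz bound for the map $u\mapsto|u|^2u$.

Estimating the residual of an approximate solution is a classical method, and we claim no novelty for it. Christ, Colliander and Tao \cite{CCT} apply it to \eqref{eq:NLS} with two-mode data. Carles, Dumas and Sparber \cite{CDS} and Carles and Faou \cite{CF} use it to justify geometric optics in the Wiener algebra. Proposition \ref{prop:error} is an explicit one-dimensional estimate of that kind.

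Second, we need no LDP for $\sum_kc_k|\eta_k|$, only an upper bound on its tail. This follows from Markov's inequality and a one-line estimate for $\E e^{\lambda|\eta_k|}$. The same tail bound yields the upper bound in \eqref{eq:LDP} and removes the large data in the lower bound.

\subsection{Outline}

Section \ref{sec:gauss} contains the two Gaussian estimates. In Section \ref{sec:critical} we bound the error and prove Theorems \ref{thm:main} and \ref{thm:general}. Section \ref{sec:long}, which is not needed for these two results, proves Theorem \ref{thm:long}.

\subsection{Notation}

We write $A\lesssim B$ if $A\leq CB$ with $C$ independent of $\varepsilon$, and $A\sim B$ if $A\lesssim B\lesssim A$. For $f=\sum_kf_ke^{ikx}$ we set
\[
\norm{f}=\sum_{k\in\Z}|f_k|,
\]
the norm of the Wiener algebra $\FL$. Thus $\sup|f|\leq\norm{f}=\norm{\bar f}$ and $\norm{fg}\leq\norm{f}\norm{g}$. The propagator $e^{it\Delta}$ multiplies $f_k$ by $e^{-ik^2t}$ and preserves the norm. The datum \eqref{eq:data} lies in $\FL$ almost surely, since $\E\norm{u_0}<\infty$.

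For $u_0\in L^2(\T)$, equation \eqref{eq:NLS} has a unique global solution in $C(\R,L^2)\cap L^4_{\mathrm{loc}}(\R\times\T)$ \cite{Bourgain}, and $u$ denotes this solution. If $u_0\in\FL$, Picard iteration in this algebra and uniqueness show that $u$ is continuous with values in $\FL$ on a maximal interval $[0,T^*)$, and that $\norm{u(t)}$ is unbounded there if $T^*<\infty$. For the coefficients of \cite{GGKS} the solution is almost surely smooth, so $T^*=\infty$.

\section{Tail estimates for the Gaussian data}\label{sec:gauss}

Set
\[
\sigma^2=\sum_{k\in\Z}c_k^2,\qquad m=\sqrt\pi\,\sum_{k\in\Z}c_k .
\]
Recall that $\Pb(|\eta_k|>r)=e^{-r^2}$, and that the argument of $\eta_k$ is uniformly distributed and independent of its modulus.

\subsection{Lower bound}

The first lemma is a form of \cite[Lemma 4.2]{GGKS}; see also \cite{OT}.

\begin{lem}\label{lem:lower}
Let $\theta_k$, $k\in\Z$, be real measurable functions of the moduli $(|\eta_j|)_{j\in\Z}$. Then for $r\geq0$,
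\[
\Pb\Big(\Big|\sum_{k\in\Z}c_k\eta_ke^{i\theta_k}\Big|>r\Big)=e^{-r^2/\sigma^2}.
\]
\end{lem}

\begin{proof}
Given the moduli, the $\theta_k$ are constants and the arguments of the $\eta_k$ are independent and uniform. Hence $(\eta_ke^{i\theta_k})_k$ has the same law as $(\eta_k)_k$, and the sum has the law of $\sigma\eta_0$.
\end{proof}

\subsection{Upper bound}

The second lemma is a Chernoff bound. The elementary inequality in its proof also appears in \cite[Section 2]{LW}, in the verification of the G\"artner--Ellis hypotheses.

\begin{lem}\label{lem:upper}
For $r\geq m$ we have $\Pb(\norm{u_0}>r)\leq e^{-(r-m)^2/\sigma^2}$.
\end{lem}

\begin{proof}
For $\lambda\geq0$,
\[
\E e^{\lambda|\eta_k|}=1+\lambda\int_0^\infty e^{\lambda s-s^2}\,ds\leq1+\sqrt\pi\,\lambda\,e^{\lambda^2/4}\leq e^{\sqrt\pi\,\lambda+\lambda^2/4}.
\]
Since $\norm{u_0}=\sum_kc_k|\eta_k|$, independence and monotone convergence give $\E e^{\lambda\norm{u_0}}\leq e^{\lambda m+\lambda^2\sigma^2/4}$. Apply Markov's inequality with $\lambda=2(r-m)/\sigma^2$.
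\end{proof}

\section{LDP for NLS: subcritical and critical times}\label{sec:critical}

\subsection{The resonant approximation}

This subsection and the next are deterministic. Given $u_0=\sum_kf_ke^{ikx}\in\FL$, put $M=\sum_k|f_k|^2$ and
\begin{equation}\label{eq:w}
w(t,x)=\sum_{k\in\Z}f_k\,e^{ikx-i\nu_kt},\qquad \nu_k=k^2+\kappa\,(2M-|f_k|^2).
\end{equation}
Then $w$ is continuous in time with values in $\FL$, $w(0)=u_0$ and $\norm{w(t)}=\norm{u_0}$.

Expand $|w|^2w=w\bar ww$ as a sum over triples $(k_1,k_2,k_3)$. The triples with $k_2=k_1$ contribute $Mw$, and so do those with $k_2=k_3$. The triples with $k_1=k_2=k_3$ have been counted twice. Therefore
\[
|w|^2w=\sum_{k\in\Z}(2M-|f_k|^2)f_k\,e^{ikx-i\nu_kt}+F,
\]
where
\begin{equation}\label{eq:F}
F(t,x)=\sum_{k_2\notin\{k_1,k_3\}}f_{k_1}\overline{f_{k_2}}f_{k_3}\,e^{i(k_1-k_2+k_3)x-i(\nu_{k_1}-\nu_{k_2}+\nu_{k_3})t}.
\end{equation}
By the choice of $\nu_k$, it follows that
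\begin{equation}\label{eq:w_eq}
i\pa_tw+\Delta w=\kappa\,|w|^2w-\kappa F .
\end{equation}

\subsection{Bounds on the error}

\begin{prop}\label{prop:error}
Let $R>0$, $T\geq0$, $\norm{u_0}\leq R$ and $\delta=|\kappa|R^2$. If $3\delta e^{7\delta T}\leq1$, then $T^*>T$ and
\[
\norm{u(t)-w(t)}\leq2\delta R\,e^{7\delta t}\qquad\text{for }0\leq t\leq T.
\]
\end{prop}

\begin{proof}
By \eqref{eq:NLS}, \eqref{eq:w_eq} and Duhamel's formula, for $t<T^*$,
\begin{equation}\label{eq:duhamel}
u(t)-w(t)=-i\kappa\int_0^te^{i(t-s)\Delta}\big(|u|^2u-|w|^2w+F\big)(s)\,ds .
\end{equation}
Consider one term of \eqref{eq:F}, and write $k=k_1-k_2+k_3$. Its contribution to the integral is
\[
f_{k_1}\overline{f_{k_2}}f_{k_3}\,e^{ikx-ik^2t}\int_0^te^{is\Omega}\,ds,\qquad\Omega=k^2-\nu_{k_1}+\nu_{k_2}-\nu_{k_3}.
\]
By \eqref{eq:w},
\[
\Omega=2(k_1-k_2)(k_3-k_2)-\kappa\big(2M-|f_{k_1}|^2+|f_{k_2}|^2-|f_{k_3}|^2\big).
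\]
The first term is a nonzero even integer. The last bracket lies in $[0,3M]$, and $M\leq R^2$. Hence $|\Omega|\geq2-3\delta\geq1$, so $|\int_0^te^{is\Omega}ds|\leq2$. Summing over the triples gives
\begin{equation}\label{eq:residual}
\norm{\int_0^te^{i(t-s)\Delta}F(s)\,ds}\leq2R^3\qquad\text{for all }t\geq0.
\end{equation}

Let $d(t)=\norm{u(t)-w(t)}$. As long as $d\leq R$ we have $\norm{u}\leq2R$, and so
\[
\norm{|u|^2u-|w|^2w}\leq\big(\norm{u}^2+\norm{u}\norm{w}+\norm{w}^2\big)\,d\leq7R^2d .
\]
Up to such a time $t\leq T$, \eqref{eq:duhamel} and \eqref{eq:residual} yield
\[
d(t)\leq2\delta R+7\delta\int_0^td(s)\,ds,
\]
and Gronwall's inequality gives $d(t)\leq2\delta Re^{7\delta t}\leq\frac23R$. Since $d$ is continuous and $d(0)=0$, it never reaches $R$ on $[0,T]\cap[0,T^*)$. Thus $T^*>T$, and the bound holds on all of $[0,T]$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}

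Let $z=z_0\varepsilon^{-1/2}$. We use Proposition \ref{prop:error} with $R=2z$ and $T=t$. Here $\delta=4z_0^2\varepsilon\to0$ and $\delta t\lesssim1$, so the proposition applies for small $\varepsilon$. With the deterministic number $\rho=4\delta z\,e^{7\delta t}$, it gives
\begin{equation}\label{eq:key}
\norm{u(t)-w(t)}\leq\rho\quad\text{whenever}\quad\norm{u_0}\leq2z,\qquad\text{and}\qquad\rho=o(z).
\end{equation}
The rest of the proof uses only \eqref{eq:key}. Let $\mathcal D$ be the event $\{\sup_x|u(t,x)|>z\}$, and take $\varepsilon$ so small that $z-\rho\geq m$.

If $\norm{u_0}\leq z-\rho$, then $\sup_x|u(t,x)|\leq\norm{w(t)}+\rho\leq z$. By Lemma \ref{lem:upper},
\begin{equation}\label{eq:up}
\Pb(\mathcal D)\leq\Pb(\norm{u_0}>z-\rho)\leq e^{-(z-\rho-m)^2/\sigma^2}.
\end{equation}
If $\norm{u_0}\leq2z$ and $|w(t,0)|>z+\rho$, then $\mathcal D$ occurs. The frequencies $\nu_k$ depend only on the moduli $|\eta_j|$, so Lemma \ref{lem:lower} applies to $w(t,0)$. Together with Lemma \ref{lem:upper}, it gives
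\begin{equation}\label{eq:low}
\Pb(\mathcal D)\geq e^{-(z+\rho)^2/\sigma^2}-e^{-(2z-m)^2/\sigma^2}.
\end{equation}
Since $z\to\infty$ and $\rho+m=o(z)$, the last term in \eqref{eq:low} is negligible compared with the first. Hence both bounds have the form $\exp(-(1+o(1))z^2/\sigma^2)$. As $\varepsilon z^2=z_0^2$, this is \eqref{eq:LDP}. \qed

\begin{rk}
Here $\rho\lesssim\varepsilon^{1/2}$, so \eqref{eq:up} and \eqref{eq:low} show that the limit \eqref{eq:LDP} is attained with an error $O(\varepsilon^{1/2})$. Also, the proof of \eqref{eq:up} bounds the probability of the larger event $\{\sup_{0\leq s\leq t}\norm{u(s)}>z\}$, which therefore has the same rate.
\end{rk}

\subsection{Proof of Theorem \ref{thm:general}}

Again take $R=2z$ and $T=t$, so that $\delta=4z_0^2\varepsilon^{\alpha-1}$. It suffices to verify \eqref{eq:key}. If $\alpha>1$, then $\delta\to0$ and $\delta T\lesssim1$, and Proposition \ref{prop:error} applies as before.

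If $\alpha\leq1$, then $\beta<\alpha-1$, so $\delta T\to0$. In the proof of Proposition \ref{prop:error}, replace \eqref{eq:residual} by the trivial bound $TR^3$, which needs no assumption on $\delta$. For small $\varepsilon$, the same Gronwall argument gives $d\leq\delta TR\,e^{7\delta T}=o(z)$ on $[0,T]$. \qed

\section{LDP for NLS: supercritical times}\label{sec:long}

The exponential in Proposition \ref{prop:error} can be removed, because nearby resonant solutions separate only linearly in time. We restart the approximation at regular intervals and transport each error by the resonant flow. This telescoping argument is familiar in numerical analysis as Lady Windermere's fan \cite{HNW}.

\subsection{Bounds on the error}

Let $\Psi_tf$ denote the function \eqref{eq:w} built from the datum $f$. The map $\Psi_t$ preserves each $|f_k|$, and hence each $\nu_k$. Thus $\Psi_t\Psi_s=\Psi_{t+s}$. If $\norm{f},\norm{g}\leq R$, then
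\[
|\nu_k(f)-\nu_k(g)|\leq2|\kappa|\sum_{j\in\Z}\big||f_j|^2-|g_j|^2\big|\leq4|\kappa|R\norm{f-g}.
\]
With $\delta=|\kappa|R^2$, it follows that
\begin{equation}\label{eq:lip}
\norm{\Psi_tf-\Psi_tg}\leq(1+4\delta t)\norm{f-g},\qquad t\geq0.
\end{equation}

\begin{prop}\label{prop:long}
Let $R>0$, $t\geq0$, $\norm{u_0}\leq R/2$ and $\delta=|\kappa|R^2$. If $12\delta(1+7\delta t)\leq1$, then $T^*>t$ and
\[
\norm{u(t)-w(t)}\leq6\delta R\,(1+7\delta t)^2 .
\]
\end{prop}

\begin{proof}
Let $n=1+\lfloor7\delta t\rfloor$, $h=t/n$ and $u^j=u(jh)$. Then $e^{7\delta h}\leq3$ and $12n\delta\leq1$, so in particular $3\delta e^{7\delta h}\leq1$. Whenever $\norm{u^{j-1}}\leq R$, Proposition \ref{prop:error} applied to the datum $u^{j-1}$ continues the solution in $\FL$ past time $jh$ and gives
\begin{equation}\label{eq:step}
\norm{u^j-\Psi_hu^{j-1}}\leq6\delta R .
\end{equation}
Since $\Psi_h$ preserves the norm, induction shows that $\norm{u^j}\leq R/2+6j\delta R\leq R$ and that \eqref{eq:step} holds for all $1\leq j\leq n$. Finally,
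\[
u(t)-w(t)=\sum_{j=1}^n\Big(\Psi_{(n-j)h}\,u^j-\Psi_{(n-j)h}\,\Psi_hu^{j-1}\Big).
\]
There are at most $1+7\delta t$ terms. By \eqref{eq:lip} and \eqref{eq:step}, each has norm at most $6\delta R(1+4\delta t)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:long}}

Take $R=4z$, so that $\delta=16z_0^2\varepsilon$. If $t=o(\varepsilon^{-3/2})$, then $\delta(1+7\delta t)^2\to0$. For small $\varepsilon$, Proposition \ref{prop:long} therefore gives \eqref{eq:key} with $\rho=24\delta z(1+7\delta t)^2=o(z)$. The argument of Section \ref{sec:proof} completes the proof. \qed

\end{document}
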